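\documentclass[12pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dint}{\mathrm{d}}

\title{Intersections of Poisson $k$-flats in hyperbolic space: a mean square approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Invariant Poisson processes of $k$-flats in hyperbolic space $\Hy^d$ have non-Gaussian volume fluctuations when $2k>d+1$. For the total volume $F_r^{(m)}$ of the $m$-fold intersections in a ball of radius $r$, B\"uhler and Hug identified the limit law as $r\to\infty$ and bounded the Kolmogorov distance to it.

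We give a short proof of their theorem, for all orders $m$ at once. The limit variable is built from the flat process itself, and the convergence then takes place in $L^2$. The mean square error is bounded by one elementary integral, and Chebyshev's inequality turns this into a Kolmogorov bound. The resulting exponent is never worse than the known one. It is strictly better except for intersections of hyperplanes in dimension $d\ge12$.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small Primary: 60D05, 60F25, Secondary: 52A22, 53C65, 60F05}
\paragraph{\small Keywords.}{\small Poisson process, hyperbolic space, intersection process, mean square convergence, Kolmogorov distance}

\section{Introduction}

Poisson processes of flats are among the classical models of stochastic geometry in euclidean space (see \cite{HS,SW}). Their hyperbolic counterparts have been studied in a series of recent papers \cite{HHT,KRT,BHT,BH,BHT26,GKT}, which show that many of their properties depend strongly on the curvature. This note is about one such property, the failure of the central limit theorem in large balls.

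Let $\eta$ be an isometry invariant Poisson process of $k$-flats in $\Hy^d$, where $1\le k\le d-1$, and let $m\ge1$ satisfy $d-m(d-k)\ge0$. Intersecting $m$ distinct flats of $\eta$ at a time produces flats of dimension $d-m(d-k)$. We write $F_r^{(m)}$ for their total volume in a ball of radius $r$.

The euclidean version of $F_r^{(m)}$ is always asymptotically normal \cite{LPST}. Herold, Hug and Th\"ale \cite{HHT} discovered that this can fail for hyperbolic hyperplanes once $d\ge4$. Kabluchko, Rosen and Th\"ale \cite{KRT} then found the limit law for $k=d-1$ and $m=1$. Betken, Hug and Th\"ale \cite{BHT} proved asymptotic normality for $2k\le d+1$, and extended the result of \cite{KRT} to $2k>d+1$, still with $m=1$. The orders $m\ge2$ were settled by B\"uhler and Hug \cite{BH}, who also obtained rates of convergence.

\medskip

To describe their theorem, assume that $2k>d+1$ and put $\omega_j=2\pi^{j/2}/\Gamma(j/2)$. For a Poisson process $\zeta$ on $[0,\infty)$ with intensity function $\omega_{d-k}\cosh^k s\,\sinh^{d-k-1}s$, define the $L^2$-limit
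\begin{equation}\label{eq:Z}
Z=\lim_{T\to\infty}\Big(\sum_{s\in\zeta\cap[0,T]}\cosh^{-(k-1)}s-\frac{\omega_{d-k}}{d-k}\sinh^{d-k}T\Big).
\end{equation}
The theorem says that, as $r\to\infty$,
\begin{equation}\label{eq:X}
X_r:=\frac{F_r^{(m)}-\E F_r^{(m)}}{e^{(k-1)r}}
\ \xrightarrow{\ D\ }\
X:=C(d,k,m)\,\frac{\omega_k}{(k-1)2^{k-1}}\,Z,
\end{equation}
where
\[
C(d,k,m)=\frac1{(m-1)!}\Big(\frac{\omega_{d+1}}{\omega_{k+1}}\Big)^{m-1}\frac{\omega_{d-m(d-k)+1}}{\omega_{k+1}},
\]
and that $d_K(X_r,X)=\sup_{t\in\R}|\P(X_r\le t)-\P(X\le t)|$ decays at an explicit exponential rate. We prove \eqref{eq:X} in the stronger form of mean square convergence in Theorem~\ref{thm:L2}. Theorem~\ref{thm:Kol} gives our Kolmogorov bound, and Corollary~\ref{cor:BH} deduces the bounds of \cite{BH} from it.

\medskip

The proof in \cite{BH} has two stages. Variance asymptotics from \cite{BHT} show that the first Wiener--It\^o chaos dominates, which reduces the problem to $m=1$. That case is then handled with characteristic functions. The limit is taken from \cite{BHT}, and the rate comes from Esseen's smoothing inequality, a truncation, and a linear programme for the two cut-off parameters.

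Our observation is that there is no need to compare distributions. If we take for $\zeta$ the distances of the flats of $\eta$ from the centre of the ball, then $Z$ belongs to the first chaos of $\eta$. The It\^o isometry now computes $\E(X_r-X)^2$ exactly, and one pointwise estimate controls all of its terms. This replaces both stages. We use no limit theorem or variance estimate from the earlier papers.

Several ingredients are taken over from those papers, and we reprove them. The chaos kernels were computed in \cite{HHT,BHT}, and the dominance of the first chaos is the central idea of \cite{BH}. The convergence of the rescaled volume of a single flat appears in \cite{KRT,BHT} and is quantified in \cite[Sec.~5.1]{BH}; Lemma~\ref{lem:slice} contains a variant of that estimate. The density bound follows Orey \cite{Orey}, whose criterion is also used in \cite{KRT,BH}. The final Chebyshev argument is standard, and \cite[Sec.~5.3]{BH} applies it to the chaoses of order at least two.

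\medskip

Section~\ref{sec:prelim} states the standard facts that we quote and derives the chaos decomposition. The limit is identified in Section~\ref{sec:limit}, and the rates follow in Section~\ref{sec:rates}.

\section{Preliminaries}\label{sec:prelim}

From now on $k\le d-1$, $2k>d+1$ and $d-m(d-k)\ge0$. We abbreviate
\[
q=d-k,\qquad \delta=2k-d-1=k-1-q,\qquad j_i=d-iq .
\]
Then $q,\delta\ge1$ and $k\ge3$. Moreover $j_1=k$, and $0\le j_i\le\delta+1$ for $2\le i\le m$. We take $r\ge1$ and write $A\lesssim B$ if $A\le cB$ for a constant $c$ depending only on $d$ and $k$. Dependence on $m$ can be ignored because $m\le d$.

Fix $o\in\Hy^d$ and let $B_r$ be the open ball of radius $r$ about $o$. For $0\le j\le d-1$, let $A(d,j)$ be the space of $j$-flats (complete totally geodesic submanifolds of dimension $j$), and let $\cH^j$ be the $j$-dimensional Hausdorff measure. For $E\in A(d,j)$, let $s(E)$ be its distance from $o$ and put $v_r(E)=\cH^j(E\cap B_r)$. We need three facts from hyperbolic geometry.

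First, $A(d,j)$ carries an isometry invariant Radon measure $\mu_j$, which is unique up to a factor. With the normalization of \cite[Sec.~2.1]{BHT}, its image under $E\mapsto s(E)$ has the density
\begin{equation}\label{eq:density}
\lambda_j(s)=\omega_{d-j}\cosh^j s\,\sinh^{d-j-1}s\lesssim e^{(d-1)s},\qquad s>0 .
\end{equation}
The intensity measure of $\eta$ is $\mu_k$.

Second, let $E\in A(d,j)$ and $s=s(E)$. If $s\ge r$, then $v_r(E)=0$. If $s<r$, the hyperbolic theorem of Pythagoras \cite[Sec.~3.5]{Ratcliffe} shows that $E\cap B_r$ is a ball in $E$ whose radius $\rho$ satisfies $\cosh\rho=x:=\cosh r/\cosh s$. Hence $v_r(E)=1$ for $j=0$, and for $j\ge1$
\begin{equation}\label{eq:slice}
v_r(E)=\omega_j\int_0^\rho\sinh^{j-1}u\,\dint u=\omega_j\int_1^x(y^2-1)^{j/2-1}\,\dint y .
\end{equation}

Third, if $W$ is a ball in a $j$-flat and $j\ge q$, then Crofton's formula (\cite{Brothers}, \cite[Lem.~2]{HHT}) reads
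\begin{equation}\label{eq:Crofton}
\int\cH^{j-q}(W\cap E)\,\mu_k(\dint E)=\frac{\omega_{d+1}\,\omega_{j-q+1}}{\omega_{k+1}\,\omega_{j+1}}\,\cH^j(W).
\end{equation}

For $1\le i\le m$ and $k$-flats $E_1,\dots,E_i$, set
\[
f_i(E_1,\dots,E_i)=\cH^{j_i}(E_1\cap\dots\cap E_i\cap B_r)\,\one\{\dim(E_1\cap\dots\cap E_i)=j_i\},
\]
so that $f_1=v_r$. The functional under study is
\[
F_r^{(m)}=\frac1{m!}\sum_{(E_1,\dots,E_m)\in\eta^m_{\ne}}f_m(E_1,\dots,E_m),
\]
where the sum runs over $m$-tuples of distinct flats of $\eta$.

We also use the basic properties of the Wiener--It\^o integrals $I_i$ with respect to $\eta$ (see \cite[Chap.~12]{LP}). They are linear, integrals of different orders are orthogonal, and $\E I_i(g)^2=i!\,\|g\|^2$ for symmetric $g\in L^2(\mu_k^i)$. If $g\in L^2(\mu_k)$ is integrable, then $I_1(g)=\sum_{E\in\eta}g(E)-\int g\,\dint\mu_k$. Campbell's formula and truncation therefore give, for every $g\in L^2(\mu_k)$,
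\begin{equation}\label{eq:cf}
\big|\E e^{\mathrm{i}tI_1(g)}\big|=\exp\Big(-\int\big(1-\cos(tg)\big)\,\dint\mu_k\Big),\qquad t\in\R .
\end{equation}
Finally, $f_m$ is symmetric, bounded, and vanishes outside a set of finite measure. The chaos expansion of Poisson $U$-statistics (\cite{RS}, \cite[Chap.~12]{LP}) thus yields
\begin{equation}\label{eq:Ustat}
F_r^{(m)}-\E F_r^{(m)}=\sum_{i=1}^m\frac1{i!\,(m-i)!}\,I_i\Big(\int f_m\,\dint\mu_k^{m-i}\Big),
\end{equation}
where the last $m-i$ arguments of $f_m$ are integrated out.

\begin{lemma}[{cf.\ \cite[Sec.~2.2]{BHT}}]\label{lem:chaos}
There are finite constants $c_i,c_i'$ that do not depend on $r$, with $c_1=C(d,k,m)$, such that
\[
F_r^{(m)}-\E F_r^{(m)}=\sum_{i=1}^m c_i\,I_i(f_i)
\qquad\text{and}\qquad
\|f_i\|^2=c_i'\int v_r^2\,\dint\mu_{j_i}.
\]
\end{lemma}

\begin{proof}
We claim that, for $i<m$,
\[
\int f_{i+1}(E_1,\dots,E_i,E)\,\mu_k(\dint E)=\frac{\omega_{d+1}\,\omega_{j_{i+1}+1}}{\omega_{k+1}\,\omega_{j_i+1}}\,f_i(E_1,\dots,E_i).
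\]
Let $L=E_1\cap\dots\cap E_i$. A non-empty intersection with a $k$-flat lowers the dimension by at most $q$, so both sides vanish unless $\dim L=j_i$. In that case the claim is \eqref{eq:Crofton} with $W=L\cap B_r$. The indicator in $f_{i+1}$ has no effect here: a flat $E$ that meets $W$ in too large a dimension makes the integrand in \eqref{eq:Crofton} infinite, so such flats form a null set. Iterating the claim in \eqref{eq:Ustat} gives the first assertion, and the constants telescope to $c_1=C(d,k,m)$.

Next, restrict $\mu_k^i$ to the tuples whose intersection has dimension $j_i$, and take its image under the intersection map. This measure on $A(d,j_i)$ is invariant. It is finite on compact sets, since the intersection can meet a ball only if each of the $i$ flats does. Hence it is a multiple of $\mu_{j_i}$, which proves the second assertion.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

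Let $\zeta$ consist of the distances $s(E)$, $E\in\eta$. By \eqref{eq:density}, this is a Poisson process with the intensity required in \eqref{eq:Z}. For $E\in A(d,k)$ put
\[
h(E)=\cosh^{-(k-1)}s(E)\lesssim e^{-(k-1)s(E)} .
\]
Then $\|h\|^2\lesssim\int_0^\infty e^{-\delta s}\,\dint s<\infty$. The bracket in \eqref{eq:Z} equals $I_1(h\one\{s\le T\})$, so the limit exists and
\[
Z=I_1(h).
\]
We define $X$ in \eqref{eq:X} with this version of $Z$. To state the error bound, let
\[
b=\begin{cases}\min\{2,k-2\},& m=1,\\ \min\{2,d-k\},& m\ge2,\end{cases}
\qquad
\varepsilon(r)=\begin{cases}e^{-\min\{\delta,2b\}r},&\delta\ne2b,\\ r\,e^{-\delta r},&\delta=2b.\end{cases}
\]

\begin{theorem}\label{thm:L2}
For $r\ge1$ we have $\E(X_r-X)^2\lesssim\varepsilon(r)$. In particular, \eqref{eq:X} holds.
\end{theorem}

Write $a=\omega_k/((k-1)2^{k-1})$ and consider the error functions
\[
\Delta_1=e^{-(k-1)r}v_r-ah\ \text{ on }A(d,k),\qquad
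\Delta_i=e^{-(k-1)r}v_r\ \text{ on }A(d,j_i),\quad 2\le i\le m .
\]
All of them obey the same bound.

\begin{lemma}\label{lem:slice}
If $1\le i\le m$, $E\in A(d,j_i)$ and $s=s(E)$, then
\[
|\Delta_i(E)|\lesssim e^{-(k-1)s-b\max\{r-s,0\}} .
\]
\end{lemma}

\begin{proof}
For $s\ge r$ this is clear, as $v_r(E)=0$. Let $s<r$ and put $p=k-1-b$. Since $q\le k-2$, we have $p\ge1$. The quantity $x=\cosh r/\cosh s$ satisfies $1<x\le2e^{r-s}$, and therefore
\begin{equation}\label{eq:envelope}
e^{-(k-1)r}x^p\lesssim e^{-(k-1)s-b(r-s)} .
\end{equation}

Suppose that $i\ge2$. Then $b\le q$, so $j_i-1\le\delta\le p$. If $j_i\ge1$, then \eqref{eq:slice} gives $v_r(E)\lesssim\int_0^\rho e^{pu}\,\dint u\le e^{p\rho}\le(2x)^p$. If $j_i=0$, then $v_r(E)=1\le x^p$. In both cases \eqref{eq:envelope} completes the argument.

Now let $i=1$. For $y\ge1$ we have $0\le1-(1-y^{-2})^{k/2-1}\le1-(1-y^{-2})^k\le ky^{-2}$ by Bernoulli's inequality. With \eqref{eq:slice} and $k-4\le p-1$, this gives
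\begin{align*}
0\le\frac{\omega_k}{k-1}x^{k-1}-v_r(E)
&=\frac{\omega_k}{k-1}+\omega_k\int_1^x y^{k-2}\big(1-(1-y^{-2})^{k/2-1}\big)\,\dint y\\
&\lesssim1+\int_1^x y^{p-1}\,\dint y\lesssim x^p .
\end{align*}
Multiply by $e^{-(k-1)r}$ and use \eqref{eq:envelope}. It remains to note that
\[
e^{-(k-1)r}\frac{\omega_k}{k-1}x^{k-1}=(1+e^{-2r})^{k-1}\,a\,h(E),
\]
which differs from $ah(E)$ by at most a constant times $e^{-2r-(k-1)s}\le e^{-(k-1)s-b(r-s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Since $X=c_1I_1(ah)$, Lemma~\ref{lem:chaos} shows that
\[
X_r-X=c_1I_1(\Delta_1)+\sum_{i=2}^m c_i\,e^{-(k-1)r}I_i(f_i).
\]
We apply the It\^o isometry, the second part of Lemma~\ref{lem:chaos}, and then Lemma~\ref{lem:slice} together with \eqref{eq:density}. As $2(k-1)-(d-1)=\delta$, the result is
\[
\E(X_r-X)^2\lesssim\sum_{i=1}^m\int\Delta_i^2\,\dint\mu_{j_i}
\lesssim\int_0^\infty e^{-\delta s-2b\max\{r-s,0\}}\,\dint s\lesssim\varepsilon(r).\qedhere
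\]
\end{proof}

\begin{remark}
The variable $Z$ is the same for all orders $m$. Hence the centred vector $(F_r^{(1)},\dots,F_r^{(m)})$, divided by $e^{(k-1)r}$, converges in $L^2$ to $Z$ times a fixed non-zero vector. Its covariance matrix therefore converges to a matrix of rank one, as found in \cite[Sec.~7]{BH} for this range of $k$.
\end{remark}

\section{Rates in the Kolmogorov distance}\label{sec:rates}

\begin{theorem}\label{thm:Kol}
For $r\ge1$ we have $d_K(X_r,X)\lesssim\varepsilon(r)^{1/3}$.
\end{theorem}

Before proving this, we check that it contains the bounds of \cite[Sec.~5]{BH}. These are expressed in terms of
\[
\beta_{d,k}=\frac{2(2k-d-1)}{k+d+4},\qquad
w_{d,k}(r)=\begin{cases}
e^{-(2k-d-1)r/3},&4k<3d+1,\\
r^{1/3}e^{-(2k-d-1)r/3},&4k=3d+1,\\
e^{-2(d-k)r/3},&4k>3d+1 .
\end{cases}
\]

\begin{corollary}[B\"uhler and Hug]\label{cor:BH}
For $r\ge1$,
\[
d_K(X_r,X)\lesssim e^{-\beta_{d,k}r}+\one\{m\ge2\}\,w_{d,k}(r).
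\]
\end{corollary}

\begin{proof}
We have $\beta_{d,k}<1$ because $k<d$, and $\beta_{d,k}<\delta/3$ because $k+d+4\ge11$. If $b=2$ or $\delta=1$, it follows that $\beta_{d,k}<\min\{\delta,2b\}/3$, and so $\varepsilon(r)^{1/3}\lesssim e^{-\beta_{d,k}r}$. This covers $m=1$, since $k=3$ forces $\delta=1$. In the remaining case $m\ge2$ and $b=q=1$. Then $\varepsilon(r)^{1/3}=w_{d,k}(r)$, because $\delta-2q=4k-3d-1$.
\end{proof}

\begin{remark}
For $m=1$, \cite{BH} states the bound for all $r>0$; the range $r<1$ is trivial since $d_K\le1$. The additional factor $r$ that appears there for $k=3$ is not needed. As $\beta_{d,d-1}<2/3$ precisely when $d<12$, the exponent in Theorem~\ref{thm:Kol} is strictly larger than the one in \cite{BH} unless $m\ge2$, $k=d-1$ and $d\ge12$. In that case both equal $2/3$. We do not claim that our rates are optimal.
\end{remark}

To pass from mean square error to Kolmogorov distance we need one property of the limit.

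\begin{lemma}\label{lem:bounded}
The random variable $Z$ has a bounded density.
\end{lemma}

\begin{proof}
For $s\ge1$ we have $\sinh s\ge1$, so $\lambda_k(s)\ge\omega_q\cosh^{k-1}s\,\tanh s$. Let $|t|\ge1$. In \eqref{eq:cf} with $g=h$, keep only the flats with $s\ge1$ and substitute $u=|t|\cosh^{-(k-1)}s$, for which $\dint u=-(k-1)u\tanh s\,\dint s$. This gives
\[
-\log\big|\E e^{\mathrm{i}tZ}\big|\ge\frac{\omega_q|t|}{k-1}\int_0^{|t|\cosh^{-(k-1)}1}\frac{1-\cos u}{u^2}\,\dint u\ge c\,|t|
\]
with a constant $c>0$. So the characteristic function of $Z$ is integrable, and Fourier inversion yields a bounded density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kol}]
By Lemma~\ref{lem:bounded}, $X$ has a density bounded by some $M\lesssim1$. Let $t\in\R$ and $\theta>0$. If exactly one of the events $\{X_r\le t\}$ and $\{X\le t\}$ occurs, then $|X-t|\le|X_r-X|$. By Chebyshev's inequality,
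\begin{align*}
|\P(X_r\le t)-\P(X\le t)|&\le\P(|X-t|\le\theta)+\P(|X_r-X|>\theta)\\
&\le2M\theta+\theta^{-2}\,\E(X_r-X)^2 .
\end{align*}
Now choose $\theta=\varepsilon(r)^{1/3}$ and apply Theorem~\ref{thm:L2}.
\end{proof}

\end{document}
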